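\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\bas}{bas}
\DeclareMathOperator{\rank}{rank}

\title{On the number of solutions to the Kuramoto equations\\
with arbitrary coupling coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Korchevskaia and Lindberg proved that, for generic coupling coefficients,
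the complex root count of the Kuramoto equations on a connected graph with $N$
nodes is the normalized volume of its adjacency polytope. We keep the natural
frequencies generic and drop the assumption on the couplings. Our main theorem
says that if the minimum degree and the length of the shortest even cycle exceed
a constant depending only on $\varepsilon$, then \emph{every} choice of nonzero
couplings gives at least $(1-\varepsilon)^N$ times this volume. For every network,
the root count is at least the number of facets of the polytope, and this is sharp
for complete graphs. For uniform coupling on almost every graph, the root count is
asymptotic to the Baillieul--Byrnes bound $\binom{2N-2}{N-1}$.
\end{abstract}

\section{Introduction}

The Kuramoto model \cite{Kur} is a standard description of synchronization among
coupled oscillators. On a connected graph $G$ with $N=n+1$ nodes, its frequency
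synchronization configurations are the solutions of
\[
  \overline w = w_i-\sum_{j\sim i}k_{ij}\sin(\theta_i-\theta_j)
  \qquad\text{for } i=0,\dots,n.
\]
Here the $w_i$ are the natural frequencies, $\overline w$ is their mean, and the
$k_{ij}=k_{ji}\ne0$ are the coupling coefficients. This paper concerns the number
$\eta(K)$ of complex solutions, up to rotation, when the frequencies are generic
and the couplings $K=(k_{ij})$ are prescribed.

Baillieul and Byrnes \cite{BB} proved that $\eta(K)\le\binom{2n}{n}$. Chen, Davis
and Mehta \cite{CDM} studied a bound that depends on the graph, the normalized
volume $\Vol(\nabla_G)$ of the adjacency polytope. Chen, Korchevskaia and Lindberg
\cite{CKL} then proved that
\begin{equation}\label{eq:generic}
  \eta(K)=\Vol(\nabla_G)\qquad\text{for generic }K .
\end{equation}
They also characterized the exceptional couplings, for which the count is smaller,
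and showed that there are none when $G$ has no even cycle.

The couplings that one meets most often are exceptional. Uniform coupling, for
instance, is exceptional as soon as $G$ has an induced $4$-cycle. The size of the
drop is known in special cases. Chen and Korchevskaia \cite{CK} treated uniformly
coupled cycles. Coss, Hauenstein, Hong and Molzahn \cite{CHHM} showed that rank-one
coupling on the complete graph gives only $2^N-2$ solutions, roughly the square
root of the generic number. Equation \eqref{eq:generic} itself gives no lower bound
for an exceptional $K$.

\begin{question}\label{q1}
How many solutions exist for every choice of nonzero couplings?
\end{question}

We show that $\eta(K)$ is always at least the number of facets of $\nabla_G$
(Theorem~\ref{thm:facets}). In particular, $2^N-2$ is the exact minimum on the
complete graph. We also bound $\binom{2n}{n}-\eta(K)$ by a weighted count of the
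vanishing minors of $K$ (Theorem~\ref{thm:minors}).

\begin{question}\label{q2}
What is the root count for uniform coupling on a typical graph?
\end{question}

On the random graph $G(N,p)$ with $p\le 1/2$ and $Np-4\log N\to\infty$, we prove
that it is $(1-o(1))\binom{2n}{n}$, and therefore $(1-o(1))\Vol(\nabla_G)$
(Theorem~\ref{thm:random}). The threshold $4\log N/N$ for reaching
$\binom{2n}{n}$ is sharp.

\begin{question}\label{q3}
On which graphs is the root count close to $\Vol(\nabla_G)$ for all nonzero
couplings at once?
\end{question}

Our main result, Theorem~\ref{thm:main}, implies the following. \emph{For every
$\varepsilon>0$ there is a $g$ such that, if $G$ has minimum degree at least $g$
and no even cycle of length at most $g$, then
\begin{equation}\label{eq:main}
  (1-\varepsilon)^N\Vol(\nabla_G)\le\eta(K)\le\Vol(\nabla_G)
  \qquad\text{for all nonzero real or complex couplings }K .
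\end{equation}}
No regularity, expansion or bound on the maximum degree is assumed. The theorem
allows a few short cycles, so it also covers random regular graphs of large fixed
degree. For fixed $g$, the factor $(1-\varepsilon)^N$ cannot be replaced by a
subexponential one.

The proofs start from the degeneration of the Kuramoto system into facet systems,
which Chen \cite{Chen} introduced for generic couplings. Each cut of $G$ gives a
face of $\nabla_G$. When the cut is connected, the solutions of its system are
counted by a beta invariant, as in the work of Clarke, Ho\c{s}ten, Kushnerchuk and
Oldekop \cite{CHKO} on likelihood equations. Most cuts may be disconnected, however,
and their systems have no solutions for generic frequencies. The main new step is
to choose special frequencies at which exponentially many disconnected cuts
contribute simultaneously.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:all}, \ref{sec:random}
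and \ref{sec:tree} address Questions~\ref{q1}, \ref{q2} and \ref{q3}, respectively.
Section~\ref{sec:end} says what remains open. Three lemmas on matroids and matrices
are proved in the appendix.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $G$ is a connected graph on $V=\{0,\dots,n\}$, with $N=n+1\ge2$. A
\emph{coupling matrix} for $G$ is a complex symmetric matrix $K$ with $k_{ij}\ne0$
exactly when $i\sim j$. Its submatrix with rows $I$ and columns $J$ is $K_{I,J}$.
We write $\omega(A)=\sum_{i\in A}\omega_i$, and $H_A$ for the space of complex
vectors supported on $A$ with $\omega(A)=0$. The symbol $\circ$ denotes the
entrywise product, and orthogonal complements refer to the standard bilinear form.

\subsection{The algebraic Kuramoto system}

A Laurent polynomial $P$ that is homogeneous of degree $0$ defines a map
\[
  DP=\Big(x_i\frac{\partial P}{\partial x_i}\Big)_{i\in V}\colon
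  (\CC^*)^V/\CC^*\longrightarrow H_V .
\]
For generic $\omega\in H_V$, the solutions of $DP=\omega$ are nonsingular and their
number is a constant $\eta(P)$. Put $P_K=\sum_{i,j}k_{ij}x_i/x_j$. With
$x_i=e^{\mathrm i\theta_i}$ and $\omega_i=2\mathrm i(w_i-\overline w)$, the Kuramoto
equations become
\[
  DP_K(x)_i=\sum_{j\sim i}k_{ij}\Big(\frac{x_i}{x_j}-\frac{x_j}{x_i}\Big)=\omega_i
  \qquad\text{for } i\in V .
\]
The \textbf{root count} is $\eta(K)=\eta(P_K)$. We use two standard facts.
\begin{itemize}
\item[(F1)] For every $\omega$, the system $DP=\omega$ has at most $\eta(P)$
isolated solutions, counted with multiplicity \cite{MS}.
\item[(F2)] Under a small perturbation, an isolated zero of multiplicity $\mu$ of a
square holomorphic system gives nearby isolated zeros of total multiplicity $\mu$.
\end{itemize}

\subsection{Adjacency polytopes}

The adjacency polytope, or symmetric edge polytope, $\nabla_G$ is the convex hull
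of the vectors $e_i-e_j$ with $i\sim j$. Its volume is normalized with respect to
the lattice that they span. Kushnirenko's theorem \cite{Kus} gives
\[
  \eta(K)\le\Vol(\nabla_G)\le\binom{2n}{n}
\]
for every coupling matrix, the last number being the volume for the complete graph.

A \emph{pair} $(I,J)$ will always consist of disjoint subsets of $V$ of equal size,
possibly zero. It is \emph{nonsingular} if $\det K_{I,J}\ne0$, and \emph{matchable}
if $G$ contains a matching of $I$ onto $J$. The empty pair is both. Define
\[
  Z(K)=\sum_{(I,J)\text{ nonsingular}}2^{N-2|I|},\qquad
  Z(G)=\sum_{(I,J)\text{ matchable}}2^{N-2|I|}.
\]
The weight $2^{N-2|I|}$ is the number of sets $S$ with $I\subseteq S\subseteq
V\setminus J$. By Ohsugi and Tsuchiya \cite[Theorem 3.1 and Proposition 4.1]{OT},
$Z(G)$ is the normalized volume of $\nabla_{\widehat G}$, where $\widehat G$ is $G$
with one new node joined to all others. This polytope contains a pyramid over
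$\nabla_G$, so
\begin{equation}\label{eq:OT}
  \Vol(\nabla_G)\le Z(G).
\end{equation}

\subsection{Cuts and their matroids}

All matroids here are represented over $\CC$; see \cite{BO} for background. Crapo's
beta invariant \cite{Cra} is
$\beta(M)=(-1)^{\rank M}\sum_X(-1)^{|X|}\rank X$, the sum being over all subsets of
the ground set. It is nonnegative, and $\beta(M)=\beta(M\backslash e)+\beta(M/e)$
unless $e$ is a loop or coloop. If $M$ has at least two elements, then $\beta(M)$ is
invariant under duality, and it is positive exactly when $M$ is connected. We write
$\beta^\circ(M)$ for the product of $\beta$ over the components of $M$ with at least
two elements, and $\bas(M)$ for the number of bases.

A \textbf{cut} is a subset $S\subseteq V$. Its \emph{cut graph} $G_S$ has node set
$V$ and the edges of $G$ between $S$ and $V\setminus S$. Let
$B=K_{S,V\setminus S}$, and let $M_S$ be the matroid on $V$ represented by the
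columns of $[\,\mathrm{Id}\mid B\,]$. Its components are those of $G_S$. Its
cocircuits and circuits are the minimal supports of nonzero vectors in
\[
  L_S=\{(x,B^\top x):x\in\CC^S\}\qquad\text{and}\qquad
  L_S^\perp=\{(By,-y):y\in\CC^{V\setminus S}\},
\]
respectively. Its bases are the sets $(S\setminus I)\cup J$ for the nonsingular
pairs with $I\subseteq S\subseteq V\setminus J$. Hence
\begin{equation}\label{eq:Z}
  Z(K)=\sum_{S\subseteq V}\bas(M_S).
\end{equation}

\section{Root count bounds for all coupling coefficients}\label{sec:all}

We first show that a connected system always has a solution.

\begin{lemma}\label{lem:one}
Let $Q=\sum_{a\ne b}c_{ab}\,t_a/t_b$ in the variables $t_1,\dots,t_m$. If the edges
$\{a,b\}$ with $c_{ab}\ne0$ connect $\{1,\dots,m\}$, then $\eta(Q)\ge1$.
\end{lemma}

\begin{proof}
Set $t_1=1$. By the Cauchy--Binet formula, the Jacobian determinant of $DQ$ in
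logarithmic coordinates is $\sum_T\prod_{(a,b)\in T}c_{ab}t_a/t_b$, where $T$ runs
over the sets of $m-1$ arcs with $c_{ab}\neq0$ whose underlying edges form a
spanning tree. Give the arc $(a,b)$ the weight $u_a-u_b$, with $u\in\RR^m$ generic.
The weights are distinct, so there is a unique $T$ of maximum weight. Its monomial
cannot cancel. Thus $DQ$ is dominant.
\end{proof}

For a facet $F$ of $\nabla_G$, put $P_F=\sum_{e_i-e_j\in F}k_{ij}x_i/x_j$.

\begin{theorem}\label{thm:facets}
For every coupling matrix $K$,
\[
  \eta(K)\ \ge\ \sum_{F\text{ facet}}\eta(P_F)\ \ge\ \#\{\text{facets of }\nabla_G\}.
\]
\end{theorem}

\begin{proof}
Fix a generic $\omega$. For a facet $F$, choose $f\in\RR^V$ with $f_i-f_j\le1$ for
all $i\sim j$, and with equality exactly when $e_i-e_j\in F$. Substitute
$x_i=\tau^{f_i}\xi_i$. As $\tau\to+\infty$, the map $\tau^{-1}DP_K(x)$ converges
locally uniformly to $DP_F(\xi)$. By (F2), the system $DP_K=\tau\omega$ has
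$\eta(P_F)$ isolated solutions with $\log|x_i/x_j|=(f_i-f_j)\log\tau+O(1)$.
Different facets give different growth rates, so (F1) yields the first inequality.
The vectors in a facet span $H_V$, so the corresponding edges connect $V$.
Lemma~\ref{lem:one} yields the second inequality.
\end{proof}

\begin{remark}
For the complete graph, $\nabla_G$ has one facet for each of the $2^N-2$ nonempty
proper cuts. With \cite{CHHM}, this shows that the minimum of $\eta(K)$ on the
complete graph is exactly $2^N-2$. For any connected graph, $\nabla_G$ has at least
$2^{\lfloor N/2\rfloor}+2^{\lceil N/2\rceil}-2$ facets by the recent preprint
\cite{Facets}, so every network has at least this many solutions.
\end{remark}

For a cut $S$, put $P_S=\sum_{i\in S,\,j\notin S}k_{ij}x_i/x_j$. We will count the
solutions of $DP_S=\omega$ exactly, including at some special $\omega$. For a finite
set $E$, let $H_E^\circ$ consist of the $\omega\in H_E$ with $\omega(A)\ne0$ for all
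$\varnothing\ne A\subsetneq E$. The next lemma is a form of a known nonresonance
principle for hyperplane arrangements (cf.\ \cite{CDFV}).

\begin{lemma}\label{lem:finite}
Let $|E|\ge2$ and let $L\subseteq\CC^E$ be a subspace. Let $Y_L$ be the set of
$(\pp,\qq)\in L\times L^\perp$ with $\pp\circ\qq\in H_E^\circ$, modulo
$(\pp,\qq)\sim(s\pp,\qq/s)$. Then the map $Y_L\to H_E^\circ$ given by
$\pp\circ\qq$ is a finite morphism.
\end{lemma}

\begin{proof}
Vectors in $H_E^\circ$ have no zero entry. So $Y_L$ is the affine variety of all
$([\pp],\omega)$ with $\pp\in L\cap(\CC^*)^E$, $\omega\in H_E^\circ$ and
$\omega/\pp\in L^\perp$. It suffices to verify the valuative criterion of
properness.

Let $\pp(s),\qq(s)$ be vectors of Laurent series in $L$ and $L^\perp$ whose product
tends to $\omega\in H_E^\circ$ as $s\to0$. Let $v_e$ be the order of $\pp_e(s)$, so
that $\qq_e(s)$ has order $-v_e$. Put $\Delta(s)=\operatorname{diag}(s^{-v_e})$, and
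let $L_0=\lim_{s\to0}\Delta(s)L$ in the Grassmannian. The vectors of leading
coefficients satisfy $\pp^0\in L_0$, $\qq^0\in L_0^\perp$ and
$\pp^0\circ\qq^0=\omega$. The space $L_0$ is fixed by every $\Delta(s)$, so it
contains the truncation of $\pp^0$ to any level set $A$ of $v$. Pairing this
truncation with $\qq^0$ gives $\omega(A)=0$. Hence $A=E$, so $v$ is constant and
$[\pp(s)]$ converges in the torus.
\end{proof}

Let $C_1,\dots,C_m$ be the components of $G_S$. The polynomial $P_S$ is unchanged
when the variables of one component are scaled together. Let $T_S$ be the quotient
of $(\CC^*)^V$ by these scalings. Put $W_S=\bigoplus_aH_{C_a}$ and
$W_S^\circ=\prod_aH_{C_a}^\circ$.

\begin{proposition}\label{prop:cut}
The map $DP_S\colon T_S\to W_S$ is finite over $W_S^\circ$. Every fiber over
$W_S^\circ$ has exactly $\beta^\circ(M_S)$ points, counted with multiplicity.
\end{proposition}

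\begin{proof}
The map is a product over the components, and a single node contributes one point.
So assume that $G_S$ is connected. Write $y_j=1/x_j$ for $j\notin S$, and put
\begin{equation}\label{eq:pq}
  \pp=(x_S,B^\top x_S)\in L_S,\qquad \qq=(By,-y)\in L_S^\perp .
\end{equation}
Then $DP_S(x)=\pp\circ\qq$, and this identifies the preimage of $W_S^\circ$ with
$Y_{L_S}$. By Lemma~\ref{lem:finite} we have a finite morphism between smooth
varieties of the same dimension. It is flat, so all its fibers have the same length.

The condition $\omega/\pp\in L_S^\perp$ says that $[\pp]$ is a critical point of
$\prod_e\pp_e^{\omega_e}$ on the complement of the coordinate hyperplanes in
$\mathbb P(L_S)$. By the theorem of Varchenko \cite{Var} and Orlik and Terao
\cite{OrT}, for generic $\omega$ the number of these points is the absolute value of
the Euler characteristic of that complement, which is $\beta(M_S)$.
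\end{proof}

For generic $\omega$ and a matrix $B$ with no zero entry, this count is due to
\cite{CHKO}. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:nonbases}
A matroid $M$ of rank $r$ on $N\ge2$ elements satisfies
$\binom{N-2}{r-1}-\beta(M)\le\binom Nr-\bas(M)$.
\end{lemma}

\begin{theorem}\label{thm:minors}
For every coupling matrix $K$,
\[
  \eta(K)\ \ge\ \sum_{S\subseteq V}\beta(M_S)\ \ge\
  \binom{2n}{n}-\sum_{(I,J)\text{ singular}}2^{N-2|I|}.
\]
\end{theorem}

\begin{proof}
If $G_S$ is disconnected, then $\beta(M_S)=0$. If it is connected, the indicator
vector of $S$ defines a facet $F$ with $P_F=P_S$, and $\eta(P_F)=\beta(M_S)$ by
Proposition~\ref{prop:cut}. So the first inequality follows from
Theorem~\ref{thm:facets}. For the second, sum Lemma~\ref{lem:nonbases} over all $S$
and use $\sum_r\binom Nr\binom{N-2}{r-1}=\binom{2n}{n}$.
\end{proof}

\begin{example}
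For uniform coupling on the complete graph with four nodes, the singular pairs are
the six pairs with $|I|=2$. The bound is $20-6=14$, which is the exact root count.
\end{example}

\section{Uniform coupling on random networks}\label{sec:random}

We use the following theorem of Basak and Rudelson \cite{BR}. If $p\le1/2$ and
$sp-\log s\to\infty$, then an $s\times s$ matrix with independent Bernoulli$(p)$
entries is nonsingular with probability tending to $1$.

\begin{theorem}\label{thm:random}
Let $p=p(N)\le1/2$ satisfy $Np-4\log N\to\infty$, and let $K$ be the adjacency
matrix of $G=G(N,p)$. With probability tending to $1$,
\[
  \eta(K)=(1-o(1))\Vol(\nabla_G)=(1-o(1))\binom{2n}{n}.
\]
\end{theorem}

\begin{proof}
The graph is connected with probability tending to $1$. Choose two subsets
$S,S'\subseteq V$ uniformly among the $\binom{2N}{N}$ choices with $|S|=|S'|$, and
put $I=S\setminus S'$ and $J=S'\setminus S$. Each pair $(I,J)$ arises in
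$2^{N-2|I|}$ ways. Let $\sigma(K)$ be the probability that this pair is singular.
Since $\binom{2N}{N}<4\binom{2n}{n}$, Theorem~\ref{thm:minors} gives
\[
  \eta(K)\ge(1-4\sigma(K))\binom{2n}{n}.
\]

For independent uniform subsets $S,S'$, the size of $S\setminus S'$ is binomial with
parameters $N$ and $1/4$, and $|S|=|S'|$ has probability at least $1/(2N+1)$. By
Chernoff's bound, $s=|I|$ therefore satisfies $|s-N/4|\le N^{2/3}$ with probability
$1-o(1)$. Uniformly in this range, $sp-\log s\to\infty$. Indeed, this quantity is at
least $(Np-4\log N)/4-o(1)$ if $Np\le8\log N$, and at least $\frac12\log N$
otherwise.

Since $I$ and $J$ are disjoint, the entries of $K_{I,J}$ are independent. The
theorem of Basak and Rudelson gives $\mathbb E\,\sigma(K)\to0$, and Markov's
inequality completes the proof.
\end{proof}

\begin{remark}
If $Np-4\log N\to-\infty$, then $sp-\log s\to-\infty$ in the same range of $s$, so
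$K_{I,J}$ has a zero row with probability tending to $1$. Hence
$\mathbb E\,Z(G)=o\big(\binom{2n}{n}\big)$. By \eqref{eq:OT}, with probability
tending to $1$, even generic couplings then give only $o\big(\binom{2n}{n}\big)$
solutions.
\end{remark}

\section{Arbitrary coupling on tree-like networks}\label{sec:tree}

Theorem~\ref{thm:minors} uses only connected cuts, and a bipartite graph has just
two of these. In this section we recover the contribution of the other cuts.

\subsection{Disconnected cuts}

Let $S$ be a nonempty proper cut. Since $G$ is connected, we can order the
components $C_1,\dots,C_m$ of $G_S$ and choose \emph{roots} $r_a\in C_a$ so that,
for $a\ge2$, the root $r_a$ has a neighbor in an earlier component $C_{\pi(a)}$. We
fix one such choice for each $S$. For $a\ge2$, put
\[
  A_a=\{r_a\}\cup\{\text{neighbors of }r_a\text{ in }G_S\},\qquad
  A_a'=\{i\in C_{\pi(a)}:i\sim r_a\}.
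\]

\begin{definition}
The \textbf{type} of $S$ consists of $(r_1,|C_1|)$ and the unordered collection of
tuples $(r_a,|C_a|,A_a,A_a')$ for $a\ge2$. The \textbf{cost} of $S$, and of its
type, is $\sum_{a\ge2}\deg r_a$, where degrees are taken in $G$.
\end{definition}

A type does not record the components themselves, so a very large number of cuts can
share one.

\begin{proposition}\label{prop:type}
If $\mathcal S$ is a family of cuts of the same type, then
$\eta(K)\ge\sum_{S\in\mathcal S}\beta^\circ(M_S)$ for every coupling matrix $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: a common space of frequencies.}
Let $\omega^0_{r_a}=1-|C_a|$, and let $\omega_i^0=1$ at all other nodes. The affine
space
\[
  \Omega=\omega^0+\sum_{a\ge2}\big(H_{A_a}+H_{A_a'}\big)
\]
depends only on the type. For each $S\in\mathcal S$ we have $\Omega\subseteq W_S$.
Also $\omega^0\in W_S^\circ$, because a nonempty proper subset of a component has
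positive sum if it avoids the root and negative sum otherwise. Thus
$\Omega_S=\Omega\cap W_S^\circ$ is dense and open in $\Omega$.

Fix $S\in\mathcal S$, and represent the points $\xi$ of $T_S$ with all
$\xi_{r_a}=1$. By Proposition~\ref{prop:cut}, the variety $X=(DP_S)^{-1}(\Omega_S)$
has dimension at most $\dim\Omega$. The edges between different components define
\[
  Q_\xi(t)=\sum_{a\ne b}c_{ab}(\xi)\frac{t_a}{t_b},\qquad
  c_{ab}(\xi)=\sum_{i\in C_a,\ j\in C_b}k_{ij}\frac{\xi_i}{\xi_j}.
\]

\emph{Step 2: for each $a\ge2$, the locus $c_{\pi(a),a}=c_{a,\pi(a)}=0$ in $X$ is
empty or has dimension less than $\dim\Omega$.}
Write $r=r_a$. The argument uses only that $\Omega\subseteq W_S$ meets $W_S^\circ$
and is invariant under $H_{A_a}$ and $H_{A'_a}$. Replacing $(S,\xi,\Omega)$ by
$(V\setminus S,1/\xi,-\Omega)$ if necessary, we may therefore assume $r\in S$. Edges
between different components are not cut, so $A_a'\subseteq S$. We have
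\[
  c(\xi):=c_{\pi(a),a}(\xi)=\frac{h(\xi)}{\xi_r}+(\text{terms without }\xi_r),
  \qquad h(\xi)=\sum_{i\in A_a'}k_{ir}\xi_i .
\]
The conditions $c=0$ and $h=0$ are unaffected by scaling components.

First consider $Y=\{\xi\in X:c=0,\ h\ne0\}$. Map $Y\times\CC^*$ to $T_S$ by
multiplying $\xi_r$ by $s\in\CC^*$. This changes $c$ from $0$ to
$(s^{-1}-1)h/\xi_r$, so the map is injective. It changes $DP_S$ by an element of
$H_{A_a}$, so it sends an open neighborhood of $Y\times\{1\}$ into $X$. If $Y$ is
nonempty, then $\dim Y+1\le\dim X\le\dim\Omega$.

Next consider $Y'=\{\xi\in X:h=0\}$, and suppose that it is nonempty. Then
$C=C_{\pi(a)}$ has at least two nodes. Let $\kappa\ne0$ be the vector with entries
$k_{ir}$ on $A_a'$ and zero elsewhere. On $Y'$ we have $\kappa\circ\xi\in H_{A'_a}$,
so
\[
  \Psi(\xi,\mu)=DP_S(\xi)+\mu\,\kappa\circ\xi
\]
maps $Y'\times\CC$ to $\Omega$. We claim that its fibers over $\Omega_S$ are finite.
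On the components other than $C$, this is Proposition~\ref{prop:cut}. On $C$, use
the notation of \eqref{eq:pq} for that component, and let $L'$ be the subspace of
$L_S|_C$ orthogonal to $\kappa$. Then
\[
  \pp\in L',\qquad \qq+\mu\kappa\in L'^\perp,\qquad
  \pp\circ(\qq+\mu\kappa)=\Psi(\xi,\mu)|_C .
\]
By Lemma~\ref{lem:finite}, there are finitely many possibilities for
$(\pp,\qq+\mu\kappa)$ up to scaling. Since $\kappa$ is supported in $S$, each of them
determines $\xi|_C$ and then $\mu$. This proves the claim. An open neighborhood of
$Y'\times\{0\}$ maps to $\Omega_S$, so $\dim Y'+1\le\dim\Omega$. Step 2 follows.

\emph{Step 3: lifting the solutions.}
By Step 2, we can choose one $\omega\in\bigcap_{S\in\mathcal S}\Omega_S$ such that
$Q_\xi$ satisfies the hypothesis of Lemma~\ref{lem:one} for every $S\in\mathcal S$
and every solution $\xi$ of $DP_S=\omega$. There are finitely many such $(S,\xi)$.
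So for generic $\omega'\in H_V$, each of the systems $DQ_\xi(t)=(\omega'(C_a))_a$
has a nonsingular solution. Consider the Kuramoto system
\begin{equation}\label{eq:lift}
  DP_K(x)=\tau\omega+\omega' .
\end{equation}
For $S\in\mathcal S$, use the coordinates $(\xi,t)$, with $t_1=1$, given for
$i\in C_a$ by
\[
  x_i=\tau t_a\xi_i\quad(i\in S),\qquad x_i=t_a\xi_i\quad(i\notin S).
\]
Divide the equations at the nodes that are not roots by $\tau$. Replace the equation
at $r_a$ by the sum of the equations over $C_a$; the one for $a=1$ is redundant. The
edges inside $C_a$ cancel in this sum, and $\omega(C_a)=0$. Thus \eqref{eq:lift}
becomes the square system
\begin{align*}
  DP_S(\xi)_i&=\omega_i+O(1/\tau)&&\text{for } i\notin\{r_1,\dots,r_m\},\\
  DQ_\xi(t)_a&=\omega'(C_a)&&\text{for } a=2,\dots,m,
\end{align*}
which depends polynomially on $1/\tau$.

At $1/\tau=0$, the first group has $\beta^\circ(M_S)$ solutions with multiplicity,
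and for each of them the second group has a nonsingular solution $t$. The resulting
zeros $(\xi,t)$ are isolated and have the same multiplicities. By (F2), for large
$\tau$ they give isolated solutions of \eqref{eq:lift} of total multiplicity
$\beta^\circ(M_S)$. Different cuts give different growth rates of the ratios
$x_i/x_j$, and hence different solutions. Now apply (F1).
\end{proof}

\subsection{Good cuts}

To use Proposition~\ref{prop:type}, we need cuts of small cost for which
$\beta^\circ(M_S)$ is comparable to $\bas(M_S)$. For an element $e$ of a matroid
$M$, let $\gamma_e$ be the smallest size of a circuit or cocircuit containing $e$,
and put $s(M)=\sum_e1/\gamma_e$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:tutte}
For a matroid $M$ on $N$ elements and $0<u\le1$,
\[
  \beta^\circ(M)\ge(1+2u)^{-N}u^{s(M)}\bas(M).
\]
\end{lemma}

\begin{definition}
A graph with minimum degree $\delta$ is \textbf{$g$-spread} if $\delta\ge g$ and any
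two distinct nodes have at most $\delta/g$ common neighbors. It is
\textbf{$g$-tree-like} if, in addition, some set of at most $N/g$ nodes meets every
even cycle of length at most $g$.
\end{definition}

For $g\ge4$, a graph with minimum degree at least $g$ and no even cycle of length at
most $g$ is $g$-tree-like. Put $\alpha=3g^{-1/4}$. We call a nonempty proper cut $S$
\emph{good} if its cost and $s(M_S)$ are both at most $\alpha N$.

\begin{lemma}\label{lem:good}
Let $g$ exceed a suitable absolute constant, and let $K$ be a coupling matrix for a
$g$-spread graph. For every cut $S$ there is a good cut $S'$ with
$|S\triangle S'|\le\alpha N$.
\end{lemma}

\begin{proof}
Form $S'$ by moving each node to the other side independently with probability
$\rho=g^{-1/4}$. Each node then lies on each side with probability at least $\rho$.

Fix a node $v$, and call a node \emph{distant} if it is neither $v$ nor a neighbor
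of $v$. Each neighbor of $v$ has at least $\delta-1-\delta/g\ge\delta/2$ distant
neighbors, and each distant node is adjacent to at most $\delta/g$ neighbors of $v$.
By Hall's theorem, we can assign to each neighbor $u$ of $v$ a set $R_u$ of
$\lfloor g/2\rfloor$ distant neighbors of $u$, so that these sets are disjoint.

Call $u$ \emph{useful} if it lies opposite $v$ and at least $\rho g/5$ nodes of
$R_u$ lie on the side of $v$. Given the side of $v$, these events are independent,
and for large $g$ each has probability at least $\rho/2$. Call $v$ \emph{bad} if it
has fewer than $\rho\deg(v)/4$ useful neighbors. By Chernoff's bound, this has
probability at most $e^{-\rho\deg(v)/16}$. For large $g$,
\[
  \mathbb E\sum_{v\text{ bad}}\deg v\le N\sup_{d\ge g}de^{-\rho d/16}\le\frac N{3g}.
\]
By Markov's inequality, some outcome has $|S\triangle S'|\le3\rho N=\alpha N$ and
$\sum_{v\text{ bad}}\deg v\le N/g$. Fix it. Some node is not bad, so $S'$ is
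nonempty and proper.

If $v$ is not bad, its component in $G_{S'}$ has at least
$\rho^2g\deg(v)/20=\sqrt g\deg(v)/20$ nodes. The roots lie in different components,
so the cost of $S'$ is at most $N/g+20N/\sqrt g\le\alpha N$.

At most $2N/g$ nodes are bad or adjacent to a bad node. Let $v$ be any other node,
and let $\pp=(x,B^\top x)\in L_{S'}$ have $\pp_v\ne0$. Then $x_u\ne0$ for some
$u\in S'$ equal or adjacent to $v$. This $u$ is not bad, so it has at least
$\rho\delta/4$ neighbors outside $S'$. Each of them either lies in the support of
$\pp$, or is adjacent to another node $u'$ of that support. A given $u'$ accounts
for at most $\delta/g$ of them, and $\delta/g\ge1$. So the support has at least
$\rho g/4$ elements. The same argument, with the sides exchanged, applies to
$L_{S'}^\perp$. Hence $\gamma_v\ge g^{3/4}/4$, and
$s(M_{S'})\le2N/g+4N/g^{3/4}\le\alpha N$.
\end{proof}

\subsection{The root count}

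We need two more lemmas. The second is proved in the appendix.

\begin{lemma}\label{lem:count}
Let $S,S'$ be cuts and $c\ge0$. The number of pairs with
$I\subseteq S\subseteq V\setminus J$ and $\rank K_{I,J}\ge|I|-c$ is at most
$\bas(M_{S'})$ times the number of subsets of $V$ of size at most
$2c+2|S\triangle S'|$.
\end{lemma}

\begin{proof}
Deleting the rows and columns in $S\triangle S'$ lowers the rank by at most
$|S\triangle S'|$. So $(I,J)$ contains a nonsingular pair $(I',J')$ with
$I'\subseteq S'\subseteq V\setminus J'$ and $|I'|\ge|I|-c-|S\triangle S'|$. Given
$S$, we recover $(I,J)$ from $(I',J')$ and the set $(I\cup J)\setminus(I'\cup J')$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\ell\ge2$ be even. Let $B$ be a complex $\nu\times\nu$ matrix whose bipartite
support graph has a perfect matching and no cycle of length at most $2\ell$. Then
$\rank B\ge\nu-6\nu/\log\ell$.
\end{lemma}

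We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is a $g$ such that the following hold for
every connected graph $G$ on $N$ nodes and every coupling matrix $K$ for $G$.
\begin{itemize}
\item[(a)] If $G$ is $g$-spread, then $\eta(K)\ge(1-\varepsilon)^NZ(K)$.
\item[(b)] If $G$ is $g$-tree-like, then $\eta(K)\ge(1-\varepsilon)^NZ(G)$. In
particular,
\[
  (1-\varepsilon)^N\Vol(\nabla_G)\le\eta(K)\le\Vol(\nabla_G).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $A\lesssim A'$ if $A\le e^{\phi(g)N}A'$ for a function $\phi$ that is
independent of the network and tends to $0$ as $g\to\infty$. Since $N>g$, we have
$N\lesssim1$. For $0<\theta\le1$, the number of subsets of $V$ of size at most
$\theta N$ is at most $(e/\theta)^{\theta N}$. This is $\lesssim1$ whenever
$\theta=\theta(g)\to0$.

(a) Assign to each cut $S$ a good cut $S'$ as in Lemma~\ref{lem:good}.
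Lemma~\ref{lem:count} with $c=0$ gives $\bas(M_S)\lesssim\bas(M_{S'})$, and the
number of cuts assigned to a given $S'$ is $\lesssim1$. By \eqref{eq:Z} and
Lemma~\ref{lem:tutte} with $u=\alpha$,
\[
  Z(K)\lesssim\sum_{S\text{ good}}\bas(M_S)
  \le(1+2\alpha)^N\alpha^{-\alpha N}\sum_{S\text{ good}}\beta^\circ(M_S)
  \lesssim\sum_{S\text{ good}}\beta^\circ(M_S).
\]
We count the types of cost at most $\alpha N$. There are $N$ choices for $r_1$. The
other roots form a set of size at most $\alpha N$. The sizes of the components form
a composition of $N$ with at most $\alpha N+1$ parts. Finally, each neighbor of
$r_a$ lies in $A_a$, in $A_a'$, or in neither. So there are at most
\[
  N\,(e/\alpha)^{2\alpha N}\,3^{\alpha N}\lesssim1
\]
types. Applying Proposition~\ref{prop:type} to each gives $Z(K)\lesssim\eta(K)$.

(b) Let $U$ be a set of at most $N/g$ nodes meeting all even cycles of length at
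most $g$, and put $\ell=2\lfloor g/4\rfloor$. Let $(I,J)$ be matchable. From a
matching of $I$ onto $J$, remove the edges that meet $U$. Lemma~\ref{lem:rank}
applies to the submatrix on the nodes that remain matched, so
\[
  \rank K_{I,J}\ge|I|-\frac Ng-\frac{3N}{\log\ell}.
\]
Apply Lemma~\ref{lem:count} with $S'=S$ and sum over $S$. This gives
$Z(G)\lesssim Z(K)$. Part (a) and \eqref{eq:OT} complete the proof.
\end{proof}

\begin{corollary}\label{cor:regular}
For every $\varepsilon\in(0,1)$ there is a $g$ such that every coupling matrix on a
connected regular $g$-tree-like graph satisfies $\eta(K)\ge(4-\varepsilon)^N$.
\end{corollary}

\begin{proof}
Let $d\ge g$ be the degree, and fix a small $\theta>0$. The number $Z(G)$ counts the
colorings of $V$ with four colors whose first two classes $I,J$ form a matchable
pair. In a uniformly random coloring, the expected number of edges between $I$ and
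$J$ is $dN/16$. Discard those with an endpoint that lies on more than
$(1+\theta)d/4$ such edges. As $d\to\infty$, this removes $o(dN)$ edges in
expectation. By K\H{o}nig's edge coloring theorem, a maximum matching between $I$
and $J$ has expected size at least $(1-\theta)N/4$ for large $d$.

So for at least half of the colorings, at most $\theta N$ nodes of $I\cup J$ are
unmatched. Give these nodes the third color. Each resulting coloring arises at most
$(2e/\theta)^{\theta N}$ times, whence
$Z(G)\ge\frac12\,4^N(2e/\theta)^{-\theta N}$. Now apply Theorem~\ref{thm:main}(b).
\end{proof}

\begin{example}
For fixed $d\ge2g$, with probability tending to $1$, a random $d$-regular graph is
connected, contains no $K_{2,3}$, and has $o(N)$ cycles of length at most $g$. It is
then $g$-tree-like. For every fixed $g$, the same properties hold for $G(N,p)$ with
$2\log N\le Np\le N^{o(1)}$, whose minimum degree tends to infinity. On the latter
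graphs, $\eta(K)=e^{-o(N)}\Vol(\nabla_G)$ simultaneously for all $K$, even when $K$
is chosen after the graph.
\end{example}

\begin{remark}
For fixed $g$, an exponential loss cannot be avoided. Take a connected bipartite
graph $G_0$ with minimum degree and girth greater than $g$. A shortest cycle is
induced and even, so by \cite{CKL} there is a $K_0$ with
$\eta(K_0)<\Vol(\nabla_{G_0})$. Glue $m$ copies of this network at one node. Setting
the variable at that node to $1$ separates the system into $m$ independent systems.
Hence the root counts multiply, and by \eqref{eq:generic} so do the volumes. The
ratio $\eta/\Vol$ decays exponentially in $m$.
\end{remark}

\section{Concluding remarks}\label{sec:end}

For Question~\ref{q1}, we showed that every root count lies between the number of
facets and the volume of the adjacency polytope. For Question~\ref{q2}, we showed
that uniform coupling on almost every graph loses a vanishing fraction of the
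generic solutions. For Question~\ref{q3}, we showed that the volume gives the
exponential order of the root count for all couplings as the minimum degree and the
length of the shortest even cycle grow.

Large minimum degree alone does not imply \eqref{eq:main}, as rank-one coupling on
the complete graph shows. We have not determined whether the absence of short even
cycles alone is enough. When degrees are small, the cut graphs can have too many
components for our count of types. All our results concern complex solutions, and
they do not say how many of these are real.

\appendix
\section{Elementary lemmata}

\begin{proof}[Proof of Lemma~\ref{lem:nonbases}]
If $M$ has a loop, the right side is at least $\binom{N-1}{r-1}$. If $M$ has a
coloop, it is at least $\binom{N-1}{r}$. Both numbers are at least
$\binom{N-2}{r-1}$. Suppose that $M$ has neither. If $N=2$, both sides vanish. If
$N\ge3$, both sides are additive under deletion and contraction, and we conclude by
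induction.
\end{proof}

The next proof bounds the Tutte polynomial $T_M$ in terms of the beta invariant.
Swartz \cite{Swa} proved related inequalities for the broken circuit complex. The
product formula in the first step is Brylawski's formula for series connections
\cite{Bry}.

\begin{proof}[Proof of Lemma~\ref{lem:tutte}]
Let $M$ be connected on a set $E$ with $|E|\ge2$, and let $e\in E$. We first show,
by induction on $|E|$, that
\begin{equation}\label{eq:mono}
  \beta^\circ(M\backslash e)\le\beta(M)\qquad\text{and}\qquad
  \beta^\circ(M/e)\le\beta(M).
\end{equation}
By duality it suffices to prove the first inequality, which is clear if
$M\backslash e$ is connected. Otherwise $E\setminus e=E_1\sqcup E_2$ for nonempty
sets with independent spans, and $e=e_1+e_2$ with $e_i$ in the span of $E_i$. Let
$M_i$ be the matroid of $E_i$ together with $e_i$. The definition of $\beta$ can be
rewritten as
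\[
  \beta(M)=(-1)^{\rank M}
  \sum_{X\subseteq E\setminus e,\ e\in\operatorname{span}X}(-1)^{|X|}.
\]
This sum factors, so $\beta(M)=\beta(M_1)\beta(M_2)$. Thus $M_1$ and $M_2$ are
connected, and the induction hypothesis for $(M_i,e_i)$ gives \eqref{eq:mono}.

Next we show by induction that a matroid with $N$ elements and $c$ components
satisfies
\begin{equation}\label{eq:T}
  T_M(u,u)\le(2u)^c(1+2u)^{N-c}\beta^\circ(M).
\end{equation}
Both sides are multiplicative, so assume $c=1$. For $N=1,2$ the left side is $u$ and
$2u$, respectively. For $N\ge3$, use $T_M=T_{M\backslash e}+T_{M/e}$. If both minors
are connected, \eqref{eq:T} follows from the additivity of $\beta$. Otherwise
exactly one is connected, because $\beta(M)>0$. By \eqref{eq:mono},
\[
  T_M(u,u)\le\big(2u(1+2u)^{N-2}+(2u)^2(1+2u)^{N-3}\big)\beta(M)
  \le2u(1+2u)^{N-1}\beta(M).
\]

Finally, for any ordering of the elements, $T_M(u,u)$ is the sum over all bases of
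$u$ raised to the number of active elements. An element is active if it comes first
in its fundamental circuit or cocircuit. For a fixed basis and a uniformly random
ordering, $e$ is active with probability at most $1/\gamma_e$. Jensen's inequality
gives $T_M(u,u)\ge u^{s(M)}\bas(M)$. By \eqref{eq:T} we also have
$T_M(u,u)\le(1+2u)^N\beta^\circ(M)$, and the lemma follows.
\end{proof}

Matrix scaling was used to bound ranks by Barak, Dvir, Wigderson and Yehudayoff
\cite{BDWY}. Controlling the mass near zero through a product of roots is an idea of
L\"uck \cite{Luc}; see \cite{ACFK} for the corresponding measures of matching
polynomials.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Permute $B$ into block triangular form with fully indecomposable diagonal blocks.
Its rank is at least the sum of their ranks, so we may assume that $B$ is fully
indecomposable. By the Sinkhorn--Knopp theorem \cite{SK}, we may scale its rows and
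columns so that $W=(|b_{ij}|^2)$ is doubly stochastic.

Let $m_j$ be the total weight of the matchings with $j$ edges, where a matching is
weighted by the product of its entries in $W$. By the Heilmann--Lieb theorem
\cite{HL}, the matching polynomial $\sum_j(-1)^jm_jz^{2\nu-2j}$ has only real zeros.
They lie in $[-2,2]$ because the weights at each node sum to at most $1$. Indeed,
the recursion $\mu_H=z\mu_{H-v}-\sum_uW_{uv}\mu_{H-v-u}$ shows inductively that
$\mu_H(z)\ge\mu_{H-v}(z)>0$ for $z\ge2$. Hence
\[
  \sum_j(-1)^jm_jt^{\nu-j}=\prod_{i=1}^\nu(t-\zeta_i)
  \qquad\text{with } 0\le\zeta_i\le4 .
\]
By the Egorychev--Falikman theorem \cite{Ego,Fal},
$\prod_i\zeta_i=\operatorname{per}W\ge\nu!/\nu^\nu\ge e^{-\nu}$. Thus
$\sum_i\log(4/\zeta_i)\le(1+\log4)\nu$. All terms are nonnegative, so at most
$5\nu/\log\ell$ of the $\zeta_i$ are smaller than $4/\sqrt\ell$.

Let $\lambda_1,\dots,\lambda_\nu$ be the eigenvalues of $B^*B$. For $j\le\ell$, the
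support of a $j\times j$ submatrix has at most one perfect matching, since two would
produce a cycle of length at most $2\ell$. By the Cauchy--Binet formula, the $j$th
elementary symmetric function of the $\lambda_i$ is therefore $m_j$. So the
$\lambda_i$ and the $\zeta_i$ have the same power sums up to degree $\ell$. Since
$\ell$ is even,
\[
  \nu-\rank B\le\sum_i\Big(1-\frac{\lambda_i}4\Big)^\ell
  =\sum_i\Big(1-\frac{\zeta_i}4\Big)^\ell
  \le\frac{5\nu}{\log\ell}+\nu e^{-\sqrt\ell}\le\frac{6\nu}{\log\ell}.\qedhere
\]
\end{proof}

\end{document}
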